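\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\pab}{\mathrm{pab}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
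\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Potentially abelian quotients, their fibres, and coefficients]{On potentially abelian quotients, their fibres, and optimal coefficients of compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ockle and Hui showed that the maximal potentially abelian quotient of the algebraic monodromy group of a semisimple compatible system of a number field is independent of $\lambda$. We prove that the characteristic polynomials on each fibre over this quotient are independent of $\lambda$ as well, and that both statements need compatibility only at a density one set of places. We then prove the converse: any finitely many reductive groups, connected or not, that share these data are the monodromy groups of Galois representations that are compatible outside an arbitrarily thin set of places. Finally, we show that an $n$-dimensional compatible system becomes strongly rational, with split monodromy groups, over a coefficient extension of degree dividing $n!$. This bound is optimal.
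\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost compatible systems and algebraic monodromy groups}
Let $K$ and $E$ be number fields, with sets of finite places $\Sigma_K$ and $\Sigma_E$. The residue characteristics of $v\in\Sigma_K$ and $\lambda\in\Sigma_E$ are written $p_v$ and $\ell$. For a matrix $g$ put $\ch(g)=\det(X-g)$. Consider a family of continuous semisimple representations
\[
\{\rho_\lambda:\Gal_K\to\GL_n(\overline E_\lambda)\}_{\Pi_E}
\]
indexed by a nonempty set $\Pi_E\subset\Sigma_E$. We call it an \emph{almost compatible system} if there are polynomials $P_v\in E[X]$ and sets $S_\lambda\subset\Sigma_K$ of Dirichlet density zero such that
\[
\rho_\lambda\text{ is unramified at }v\quad\text{and}\quad\ch(\rho_\lambda(\Frob_v))=P_v\qquad\text{for all }v\notin S_\lambda .
\]
It is a \emph{compatible system}, in the sense of Serre, if one can take $S_\lambda=S\cup\{v\mid\ell\}$ for a single finite set $S$.

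By Chebotarev's theorem, all characteristic polynomials of $\rho_\lambda$ lie in $E_\lambda[X]$. Hence the Zariski closure of the image of $\rho_\lambda$ has a canonical $E_\lambda$-form $\bG_\lambda$, with $\rho_\lambda(\Gal_K)\subset\bG_\lambda(E_\lambda)$ \cite[Proposition 3.4]{BH26}. This reductive, possibly disconnected, group is the \emph{algebraic monodromy group}. For any reductive group $\bG$ we use the following notation.
\begin{itemize}
\item $\bG^{\der}:=[\bG^\circ,\bG^\circ]$.
\item $\bG^{\pab}:=\bG/\bG^{\der}$, the maximal potentially abelian quotient.
\item $\bG_x$, the fibre of $\bG\to\bG^{\pab}$ over a geometric point $x$.
\end{itemize}

\subsection{Potentially abelian quotients, their fibres, and $\lambda$-independence}
For a compatible system one expects, following Serre \cite{Se94}, that $\bG_\lambda$ does not depend on $\lambda$. This is known for the component group and the formal character of $\bG_\lambda^\circ$ \cite{Se81}, and for the formal bi-character \cite{Hu13}. Further results restrict either the set of primes \cite{LP92} or the type of the groups \cite{HL25}. The work closest to ours is that of B\"ockle and Hui \cite[Theorem 1.1]{BH26}. They prove that the groups $\bG_\lambda^{\pab}$ have a common $E$-model and have faithful representations forming a compatible system.

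Our first theorem has a weaker hypothesis and a stronger conclusion. Let $\bM_K$ be the motivic Galois group of CM motives over $K$, with its realizations $s_\ell:\Gal_K\to\bM_K(\Q_\ell)$. Let $\bT_\lambda$ be a maximal torus of $\bG_\lambda^{\der}\times\overline E_\lambda$. The group $\bG_\lambda^{\pab}\times\overline E_\lambda$, and hence $\Gal_K$, acts on the $\bT_\lambda$-invariants of any representation of $\bG_\lambda\times\overline E_\lambda$ (subsection \ref{cosets}).

\begin{thm}\label{main1}
Let $\{\rho_\lambda\}_{\Pi_E}$ be an almost compatible system.
\begin{enumerate}[(i)]
\item There is a unique algebraic quotient $\bP$ of $\bM_K\times E$ that admits, for every $\lambda\in\Pi_E$, an isomorphism $\bG_\lambda^{\pab}\simeq\bP\times E_\lambda$ carrying $\rho_\lambda$ to $s_\ell$.
\item For every $x\in\bP(\overline E)$ there is an $\overline E$-variety $C_x$ of polynomials such that
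\[
\ch(\bG_{\lambda,x}(\overline E_\lambda))=C_x(\overline E_\lambda)
\]
for all $\lambda\in\Pi_E$ and all $E$-embeddings $\overline E\to\overline E_\lambda$.
\item For every representation $W$ of $\GL_{n,\Q}$, the spaces $(W\otimes\overline E_\lambda)^{\bT_\lambda}$ come from one representation of $\bP\times\overline E$. They form an $E$-rational compatible system in the sense of Serre.
\item The permutation character of $\Gal_K$ on the vertices of the Dynkin diagram of $\bG_\lambda^\circ$ is independent of $\lambda$.
\end{enumerate}
\end{thm}

Faithful $E$-representations of $\bP$ and of its abelianization give all of \cite[Theorem 1.1]{BH26}, now for almost compatible systems. Assertions (ii)--(iv) concern the part of $\bG_\lambda$ that this quotient forgets, and they go beyond that theorem also when $S$ is finite. By Lemma \ref{coset}, the representation in (iii) has characteristic polynomials dividing those of $W\circ\rho_\lambda$. It also contains every potentially abelian subrepresentation of $W\circ\rho_\lambda$. For connected $\bG_\lambda$ it is the weak abelian part of \cite{BH25}, so (iii) removes the connectedness hypothesis from \cite[Theorem 2.20]{BH25}.

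Our second theorem shows that almost compatibility imposes no further condition on the geometric monodromy groups. We say that reductive subgroups $\bG_1,\dots,\bG_r$ of $\GL_{n,\overline\Q}$ are \emph{fibrewise isospectral} if their quotients $\bG_i^{\pab}$ can be identified with one group $\bP$ in such a way that $\ch(\bG_{i,x})$ is independent of $i$ for every $x\in\bP(\overline\Q)$.

\begin{thm}\label{main2}
Let $\bG_1,\dots,\bG_r$ be fibrewise isospectral, and let $\omega(t)$ be any function tending to infinity. There exist a number field $K$, a number field $E$ over which the $\bG_i$ are defined, places $\lambda_1,\dots,\lambda_r$ of $E$, and an almost compatible system $\{\rho_{\lambda_i}:\Gal_K\to\GL_n(E_{\lambda_i})\}$ such that the following assertions hold.
\begin{enumerate}[(i)]
\item The algebraic monodromy group of $\rho_{\lambda_i}$ is $\bG_i\times E_{\lambda_i}$.
\item All $S_{\lambda_i}$ are equal to one set $S$, and $\#\{v\in S:\mathrm Nv\le t\}\le\omega(t)$ for large $t$.
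\item Each $\rho_{\lambda_i}$ is de Rham at the places above the residue characteristic of $\lambda_i$.
\end{enumerate}
\end{thm}

\begin{cor}
Finitely many reductive subgroups of $\GL_{n,\overline\Q}$ occur as geometric monodromy groups in one almost compatible system if and only if they are fibrewise isospectral.
\end{cor}

Each of the following pairs is fibrewise isospectral.
\begin{itemize}
\item $\mathrm{Sp}_4$ and $\SL_2\times\SL_2$ in $\GL_4$.
\item $\mathrm{SO}_3$ and $\SL_2\times\{1\}$ in $\GL_3$.
\item $\{\mathrm{diag}(g,\pm g):g\in\SL_2\}$ and $\{\mathrm{diag}(g,\det(g)g):g\in\GL_2,\ \det g=\pm1\}$ in $\GL_4$.
\end{itemize}
The last two groups have the same identity component, but their centres are $(\Z/2)^2$ and $\Z/4$. Thus irreducibility, the dimension of $\bG_\lambda$, and the structure of $\bG_\lambda$ as an extension of its component group can all depend on $\lambda$ as soon as $S$ is allowed to be infinite, however thin.

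\subsection{Descent of coefficients}
By \cite[Theorem 1.3]{BH26}, a compatible system becomes strongly rational over some finite extension $E'/E$. The regular case is \cite[Lemma 5.3.1]{BLGGT14}. The field constructed in \cite{BH26} depends on the component group, and its degree is not estimated. We bound the degree in terms of $n$ alone. We say that a property holds \emph{over $E'$} if it holds over $E'_{\lambda'}$ for all $\lambda\in\Pi_E$ and all $\lambda'\mid\lambda$.

\begin{thm}\label{descent}
Let $\{\rho_\lambda\}_{\Pi_E}$ be an $n$-dimensional compatible system.
\begin{enumerate}[(i)]
\item There is an extension $E'/E$ of degree dividing $n!$ over which $\rho_\lambda$ is defined and $\bG_\lambda^\circ$ is split.
\item If all $\rho_\lambda$ are irreducible, they are defined over an extension $E'/E$ of degree at most $n$.
\item There is an extension $E'/E$ of degree dividing $(n!)^{n^2+1}$ over which $\bG_\lambda^\circ$ is split and every irreducible factor of $\rho_\lambda$ is defined.
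\end{enumerate}
The bounds in (i) and (ii) are optimal for every $n$.
\end{thm}

\begin{remark}
We do not decide whether $\bG_\lambda$ is independent of $\lambda$ when $S$ is finite. Theorem \ref{main2} shows that any proof comparing two members of a system has to use the finiteness of $S$. We also do not claim that the bound in Theorem \ref{descent}(iii) is optimal.
\end{remark}

\subsection{Organization of the article}
Section \ref{basic} contains three algebraic lemmas. Section \ref{abelian} treats local algebraicity and recalls CM motives, and section \ref{proof1} proves Theorem \ref{main1}. Section \ref{lifting} establishes a lifting result, from which section \ref{proof2} deduces Theorem \ref{main2}. Theorem \ref{descent} is proved in section \ref{proof3}. From \cite{BH26} we use the definition of $\bG_\lambda$ and the facts in Theorem \ref{CM}, but none of the main theorems.

\section{Basic definitions and constructions}\label{basic}

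\subsection{Cosets of the derived group}\label{cosets}
In this subsection and the next, the base field is algebraically closed of characteristic zero. Let $\mathcal A_n$ be the variety of monic polynomials of degree $n$ with nonzero constant term. The map $\ch:\Gm^n\to\mathcal A_n$ is the quotient by the symmetric group $\mathfrak S_n$.

Let $\bG\subset\GL_n$ be reductive, and let $\bN$ be either $\bG^{\der}$ or $\bG^\circ$. Choose a Borel pair $(\mathbf B,\bT)$ of $\bN$, and let $\bT^+$ be its normalizer in $\bG$. Since Borel pairs are conjugate, $\bT^+/\bT=\bG/\bN$. So $\bG/\bN$ acts on $W^{\bT}$ for every representation $W$ of $\bG$. For $y\in\bT^+$, let $\bS_y$ be the identity component of the centralizer of $y$ in $\bT$.

\begin{lem}\label{coset}
Let $y\in\bT^+$.
\begin{enumerate}[(i)]
\item The semisimple part of any element of $y\bN$ is $\bN$-conjugate to an element of $y\bS_y$.
\item The set $y\bS_y$ is $\GL_n$-conjugate to a coset $D$ of a subtorus of $\Gm^n$. The set $\ch(y\bN)=\ch(D)$ is closed in $\mathcal A_n$, and the irreducible components of its preimage in $\Gm^n$ are the $\mathfrak S_n$-translates of $D$.
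\item For every representation $W$ of $\bG$, we have $\tr(y\mid W^{\bT})=\tr(y\mid W^{\bS_y})$.
\end{enumerate}
\end{lem}

\begin{proof}
Unipotent elements of $\bG$ lie in $\bG^{\der}$, so the semisimple part in (i) lies in $y\bN$. It normalizes a Borel pair of $\bN$ \cite[Theorem 7.5]{St68}, so it is conjugate into $y\bT$. As $y$ acts on $\bT$ with finite order,
\begin{equation}\label{decomp}
\bT=\bS_y\cdot\{y^{-1}tyt^{-1}:t\in\bT\}.
\end{equation}
Hence every element of $y\bT$ is $\bT$-conjugate into $y\bS_y$, which proves (i).

The identity component of $\bT^+$ is a torus, so $y$ is semisimple. It can be diagonalized together with $\bS_y$, and (ii) follows from (i).

The space $W^{\bS_y}$ is the sum of the weight spaces of $\bT$ for the weights trivial on $\bS_y$. The element $y$ permutes these weights, and by \eqref{decomp} it fixes only the trivial one. This proves (iii).
\end{proof}

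\subsection{Factors of a polynomial in a family}

\begin{lem}\label{rigid}
Let $Y$ be an irreducible affine variety. Let $P,Q_1,Q_2\in\mathcal O(Y)[X]$ be monic, with $Q_1\mid P$ and $Q_2\mid P$. Suppose that $Q_1(y)=Q_2(y)$ at a point $y$ where the number of distinct roots of $P(y)$ is maximal. Then $Q_1=Q_2$.
\end{lem}

\begin{proof}
After passing to an irreducible finite cover of $Y$, we may assume that $P$ splits, with distinct roots $a_1,\dots,a_m\in\mathcal O(Y)$. By maximality the values $a_j(y)$ are distinct. So the multiplicity of $a_j$ in $Q_i$ equals that of $a_j(y)$ in $Q_i(y)$.
\end{proof}

\subsection{Weak approximation after a finite extension}
Fix distinct primes $\ell_1,\dots,\ell_r$ and put $k_i=\Q_{\ell_i}$. A \emph{marked field} is a number field with an embedding into each $k_i$. Extensions of marked fields are required to respect the embeddings.

\begin{lem}\label{approx}
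Let $D$ be a coset of a subtorus $\bS\subset\Gm^n$, defined over a marked field $E_0$. Let $\Gamma$ be a finite group of automorphisms of $D$ induced by permutations of the coordinates. Suppose that a dense open subset of $D$ is a $\Gamma$-torsor over a variety $Y$. Then $E_0$ has a marked extension $E_1$ such that $Y(E)$ is dense in $\prod_iY(k_i)$ for every marked extension $E$ of $E_1$.
\end{lem}

\begin{proof}
Put $e=|\Gamma|$. For a field $k\supset E_0$ and a homomorphism $\varphi:\Gal_k\to\Gamma$, the twist $D_\varphi$ is a torsor under the twisted torus $\bS_\varphi$. An open subset of $D_\varphi$ is \'etale over $Y$, and every point of $Y(k)$ lifts to $D_\varphi(k)$ for some $\varphi$.

Call a nonempty subset of $Y(k_i)$ a \emph{cell} if it is the image of an orbit of the group of $e$-th powers $\bS_\varphi(k_i)^e$ in some $D_\varphi(k_i)$. There are finitely many $\varphi$, and $\bS_\varphi(k_i)^e$ is open of finite index in $\bS_\varphi(k_i)$. So the cells form a finite open cover of $Y(k_i)$.

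Suppose that a product of cells $B=\prod_iB_i$ contains a point $y\in Y(E)$. Lift $y$ to $d\in D_\varphi(E)$. Any two lifts of $y$ differ by an element of $\Gamma$, so $B_i$ is the image of $\bS_\varphi(k_i)^ed$. The torus $\bS_\varphi$ splits over an extension $L/E$ of degree dividing $e$. Applying the norm to the dense subset $\bS_\varphi(L)$ of $\prod_i\bS_\varphi(L\otimes_Ek_i)$, we see that the closure of $\bS_\varphi(E)$ contains $\prod_i\bS_\varphi(k_i)^e$. Hence $Y(E)$ is dense in $B$.

As there are finitely many $B$, it remains to find a point of a given $B$ over some marked extension of a given marked field $E$. Choose a finite \'etale map from a dense open subset of $Y$ onto an open subset of affine space. Hilbert's irreducibility theorem with weak approximation \cite[Chap. 3]{Se08} gives an $E$-point of the base that lies in the image of every $B_i$ and whose fibre is the spectrum of a field $E'$. A point of $B_i$ in this fibre is an embedding $E'\to k_i$ over $E$. With these embeddings, $Y(E')$ meets $B$.
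\end{proof}

\section{Abelian representations and CM motives}\label{abelian}

\subsection{Local algebraicity}
We need a version of the theorem of Serre and Waldschmidt \cite{He82} that allows infinite ramification. For compatible systems, Proposition \ref{localg} follows from \cite[Theorem 1.1]{BH25}. The proof below follows the same strategy, starting from the $\ell$-adic theorem of Waldschmidt and Masser.

\begin{thm}[{\cite{Wa81}; see also \cite{Da23}}]\label{WM}
Let $M$ be an $m\times r$ matrix of $\ell$-adic logarithms of algebraic numbers, of rank less than $mr/(m+r)$. There are subspaces $A\subset\Q^m$ and $B\subset\Q^r$ with $\dim A/m+\dim B/r>1$ such that ${}^taMb=0$ for all $a\in A$ and $b\in B$.
\end{thm}

\begin{prop}\label{localg}
Let $\rho_\lambda$ be a member of an almost compatible system. There is a finite extension $K'/K$ such that $\rho_\lambda(\Gal_{K'})\subset\bG_\lambda^\circ$ and $\psi=\chi\circ\rho_\lambda|_{\Gal_{K'}}$ is locally algebraic for every geometric character $\chi$ of $\bG_\lambda^\circ$.
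\end{prop}

\begin{proof}
Choose $K'$ Galois over $\Q$ and containing $K$ and $E$. Take it so large that $\rho_\lambda(\Gal_{K'})$ lies in $\bG_\lambda^\circ$ and has all its eigenvalues in the torsion-free group $\mathcal U=1+\ell^2\overline\Z_\ell$. Embed $K'$ in $\overline E_\lambda$ over $E$, and put $d=[K':\Q]$.

Each value $\chi(g)$ is a monomial in the eigenvalues of $g$. So $\psi$ takes values in $\mathcal U$ and is unramified outside $\ell$. By class field theory there are $a_\sigma\in\overline E_\lambda$ such that
\[
\log\psi((x))=\sum_{\sigma\in\Gal(K'/\Q)}a_\sigma\log\sigma(x)
\]
for all $x\in K'^\times$ prime to $\ell$. Local algebraicity means that all $a_\sigma$ are integers.

Fix $r>d(d+1)$. Choose places $w_1,\dots,w_r$ of $K'$ lying over places outside $S_\lambda$ and over distinct primes $\ne\ell$ that split completely in $K'$. Write $w_j^h=(x_j)$, where $h$ is the class number. The numbers $\beta_j=\psi(w_j)$ are algebraic. The $\sigma(x_j)$ generate powers of distinct prime ideals, so their logarithms are linearly independent over $\Q$.

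Consider the $(d+1)\times r$ matrix with columns $((\log\sigma x_j)_\sigma,\,h\log\beta_j)$. It has rank at most $d$, so Theorem \ref{WM} gives nonzero subspaces $A$ and $B$. By linear independence, no nonzero vector of $A$ has last coordinate zero. Thus $A$ is spanned by one vector $((q_\sigma),-1)$, and $\dim B>rd/(d+1)>d^2$. For $b\in B$ we obtain
\[
\sum_\sigma(a_\sigma-q_\sigma)\sum_jb_j\log\sigma x_j=0 .
\]
Suppose that $(a_\sigma)\ne(q_\sigma)$, and let $b$ run through a basis of $B$. The matrix $(\sum_jb_j\log\sigma x_j)_{\sigma,b}$ then has rank at most $d-1$. Theorem \ref{WM} applies to it and contradicts linear independence. Hence all $a_\sigma$ are rational.

It follows that $\beta_1^{hN}=\prod_\sigma\sigma(x_1)^{Na_\sigma}\in K'$ for some $N\ge1$ with all $Na_\sigma\in\Z$. Let $v$ be the place of $K$ below $w_1$. The group generated by the roots of $P_v$ contains $\beta_1$, is stable under $\Gal(\overline\Q/K')$, and is torsion-free because it lies in $\mathcal U$. Therefore $\beta_1\in K'$. Its valuation at $\sigma(w_1)$ is $a_\sigma$, which is thus an integer.
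\end{proof}

\subsection{The motivic Galois group $\bM_K$}
The following facts come from \cite[IV]{DMOS82} and \cite[Chap. I]{Sc88}. In this form they are \cite[Theorems 5.1 and 5.2, Proposition 5.6(i)]{BH26}.

\begin{thm}\label{CM}
The identity component of the pro-reductive $\Q$-group $\bM_K$ is a pro-torus, and each $s_\ell$ has Zariski dense image. Moreover, the following assertions hold.
\begin{enumerate}[(i)]
\item For every representation $\phi$ of $\bM_K$ over a number field $E'$, the representations $(\phi\otimes E'_{\lambda'})\circ s_\ell$ form an $E'$-rational compatible system.
\item Every representation $\Gal_K\to\GL_m(E_\lambda)$ that is abelian, semisimple and locally algebraic on an open subgroup equals $\phi\circ s_\ell$ for a representation $\phi$ of $\bM_K\times E_\lambda$.
\end{enumerate}
\end{thm}

We also need a supply of Hecke characters. Let $M$ be a CM field with class number $h$ and with $w$ roots of unity. The formula
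\begin{equation}\label{hecke}
\psi_M(\mathfrak a)=(a/\bar a)^w,\qquad\text{where }\mathfrak a^h=(a),
\end{equation}
defines an $M$-valued algebraic Hecke character of conductor one. It is well defined because $u/\bar u$ is a root of unity for every unit $u$.

\section{Proof of Theorem \ref{main1}}\label{proof1}

We detect $\bG_\lambda^{\der}$ as the only fibre containing an element with characteristic polynomial $(X-1)^n$. Serre \cite{Se81} detects the identity component in the same way; see also \cite[Proposition 6.14]{LP92}.

\subsection{Comparison of two places}
By Proposition \ref{localg} and Theorem \ref{CM}, there is a unique surjection $q_\lambda:\bM_K\times E_\lambda\to\bG_\lambda^{\pab}$ carrying $s_\ell$ to $\rho_\lambda$. Let $\iota:\overline E\to\overline E_\lambda$ be an $E$-embedding. Representations of a reductive group descend along an extension of algebraically closed fields of characteristic zero. So $\ker q_\lambda\times\overline E_\lambda$ is the base change along $\iota$ of a normal subgroup $\bN_\iota$ of $\bM_K\times\overline E$.

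Take a second embedding $\iota':\overline E\to\overline E_{\lambda'}$, where $\lambda'=\lambda$ is allowed, and put
\[
\bQ=(\bM_K\times\overline E)/(\bN_\iota\cap\bN_{\iota'}).
\]
This is an algebraic group whose identity component is a torus. All its elements are semisimple, so the points of the adjoint quotient $\bQ^\natural$ are its conjugacy classes. Finitely many characters generate $\mathcal O(\bQ^\natural)$. By Theorem \ref{CM}(i), for almost all $v$ there is therefore a point $c_v\in\bQ^\natural(\overline E)$ that gives the class of $s_\ell(\Frob_v)$ under $\iota$ and that of $s_{\ell'}(\Frob_v)$ under $\iota'$. Let
\[
C\subset\mathcal A_n\times\bQ^\natural
\]
be the Zariski closure over $\overline E$ of the points $(P_v,c_v)$, for these $v$ outside $S_\lambda\cup S_{\lambda'}$.

Over $\overline E_\lambda$, form the fibre product $\bH$ of $\bG_\lambda$ and $\bQ$ over $\bG_\lambda^{\pab}$. The Zariski closure of the image of $(\rho_\lambda,s_\ell)$ maps onto $\bG_\lambda$ and onto $\bQ$. The derived group of its identity component is $\bG_\lambda^{\der}\times1$, so this closure is all of $\bH$.

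The image of $\bH$ in $\mathcal A_n\times\bQ^\natural$ is closed. To see this, embed $\bQ$ in some $\GL_m$ and apply Lemma \ref{coset} with $\bN=\bH^\circ$. Each component of $\bH$ has the same image as a coset $y\bS_y$. On this coset the map is finite, because its composite with the map to $\mathcal A_{n+m}$ is finite.

By Chebotarev's theorem the image of $\bH$ is thus $C\times_\iota\overline E_\lambda$. For $x\in\bQ(\overline E)$, let $C_x$ be the fibre of $C$ over the class of $x$. Then
\begin{equation}\label{fibre}
C_x(\overline E_\lambda)=\ch\bigl(\bG_{\lambda,q_\lambda(\iota x)}(\overline E_\lambda)\bigr),
\end{equation}
and the same holds for $\iota'$. Since unipotent elements lie in $\bG_\lambda^{\der}$, we get
\[
q_\lambda(\iota x)=1\iff(X-1)^n\in C_x\iff q_{\lambda'}(\iota'x)=1 .
\]
Hence $\bN_\iota=\bN_{\iota'}$.

\subsection{Completion of the proof}
Let $\bN$ be the common value of the $\bN_\iota$. For $\sigma\in\Gal(\overline E/E)$ we have $\sigma(\bN_{\iota\sigma})=\bN_\iota$, so $\bN$ is defined over $E$. The group $\bP=(\bM_K\times E)/\bN$ satisfies (i), and it is unique because $q_\lambda$ is. Now $\bQ=\bP\times\overline E$, and \eqref{fibre} gives (ii).

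Let $x\in\bP(\overline E)$. By Lemma \ref{coset}(ii), an irreducible component of the preimage of $C_x$ in $\Gm^n$ is a coset $d\bS$ of a subtorus, defined over $\overline E$. By Lemma \ref{coset}(iii),
\[
\tr\bigl(\iota x\mid(W\otimes\overline E_\lambda)^{\bT_\lambda}\bigr)=\iota\tr\bigl(d\mid(W\otimes\overline E)^{\bS}\bigr).
\]
So the representation of $\bP\times\overline E$ obtained by descent along $\iota$ depends on neither $\lambda$ nor $\iota$. By Theorem \ref{CM}(i) it defines a compatible system. The Frobenius polynomials lie in $E[X]$, because their images under $\iota$ and $\iota\sigma$ agree. This proves (iii).

Finally, $\dim C_x=\dim\bS$ is the number of orbits of $x$ on the simple roots of $\bG_\lambda^{\der}$. The numbers of orbits of all powers of a permutation determine its cycle type. This proves (iv). \qed

\section{Lifting with prescribed local behaviour}\label{lifting}

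Khare, Larsen and Ramakrishna \cite{KLR05} introduced the method of lifting a representation step by step while prescribing more and more Frobenius polynomials. They used it to construct almost compatible pairs for $\GL_2$ with large residual images. The argument with two auxiliary primes in Lemma \ref{cft} adapts theirs and the earlier one of Neukirch \cite{Ne79}. Our auxiliary primes resemble the trivial primes of \cite{HR08}.

Throughout this section, $K'/K$ is a finite Galois extension with group $F$, and $\ell$ is a prime with $\ell\nmid2|F|$ and $\mu_\ell\not\subset K'$. Put $K''=K'(\mu_\ell)$. Archimedean places play no role, since $\ell$ is odd.

\subsection{Characters with two auxiliary primes}

\begin{lem}\label{cft}
Let $\Omega/K$ be a finite Galois extension containing $K''$ such that $\Gal(\Omega/K')$ is nilpotent. Let $R\subset\Sigma_K$ be finite. For each place $w$ of $K'$ above $R$, let $\chi_w:K_w'^\times\to\F_\ell$ be a character. There exist two places $v_1,v_2\notin R$ of arbitrarily large norm, split in $\Omega$, and a character $\chi:\Gal_{K'}\to\F_\ell$ such that the following assertions hold.
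\begin{enumerate}[(a)]
\item $\chi$ has the components $\chi_w$ above $R$ and is unramified outside $R\cup\{v_1,v_2\}$.
\item For $j=1,2$, it is ramified at one place above $v_j$ and trivial at the others.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $R$, putting $\chi_w=0$ at the new places. We may then assume that $R$ contains the places above $\ell$ and those ramified in $\Omega$, and that the ring $\mathcal O$ of $R$-integers of $K'$ is principal. Identify $\mu_\ell$ with $\F_\ell$. For $a\in K'^\times$, let $\kappa_a:\Gal_{K''}\to\F_\ell$ be the Kummer character, and put $\xi(a)=\frac12\sum_w\chi_w(a)$.

Let $\mathcal Q$ be the set of places $\fQ$ of $K''$ that lie over a place $v\notin R$ split in $\Omega$ and satisfy
\[
\kappa_a(\Frob_\fQ)=-\xi(a)\qquad\text{for all }a\in\mathcal O^\times .
\]
If $a\in K'^\times$ is not an $\ell$-th power, then $\Gal(K''(a^{1/\ell})/K')$ is not nilpotent, so $a^{1/\ell}\notin\Omega$. Thus $\mathcal O^\times/\mathcal O^{\times\ell}$ injects into $\Omega^\times/\Omega^{\times\ell}$. Up to density zero, $\mathcal Q$ is therefore a nonempty Chebotarev set for $\Omega'=\Omega((\mathcal O^\times)^{1/\ell})$, and it has positive density.

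Let $\fQ\in\mathcal Q$ lie over the place $\fq$ of $K'$. The power residue symbol at $\fQ$ is a nontrivial character of the units of $K'_\fq$. Together with the characters $\frac12\chi_w$ and the trivial character on all other local units, it gives a character of the $R$-id\`eles that kills $\mathcal O^\times$. As $\mathcal O$ is principal, we obtain an id\`ele class character $\chi_\fQ$. For a prime ideal $\varpi\mathcal O\ne\fq$,
\begin{equation}\label{recip}
\chi_\fQ(\varpi\mathcal O)=-\xi(\varpi)-\kappa_\varpi(\Frob_\fQ).
\end{equation}

Choose $\mathcal Q_0\subset\mathcal Q$ of positive upper density on which the values $b_f=\chi_\fQ(f\fq)$, for $1\ne f\in F$, are constant. Fix $\fQ_1,\dots,\fQ_m\in\mathcal Q_0$ of large norm, over distinct places of $K$. We say that $\fQ\in\mathcal Q$, over yet another place of $K$, \emph{matches} $\fQ_j$ if
\[
\chi_{\fQ_j}(f\fq)=-b_f=\chi_\fQ(f\fq_j)\qquad\text{for all }f\ne1 .
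\]
Write $f\fq_j=\varpi_{j,f}\mathcal O$. By \eqref{recip}, matching $\fQ_j$ amounts to prescribing the values at $\Frob_\fQ$ of the $2(|F|-1)$ characters $\chi_{\fQ_j}\circ f$ and $\kappa_{\varpi_{j,f}}$ of $\Gal_{K''}$.

We claim that every nontrivial linear combination of these characters, for all $j$ and $f\neq1$, is ramified outside $R$. The group $\Gal(K''/K')$ acts trivially on the characters of the first kind, and through a nontrivial character on those of the second kind. So the two kinds may be treated separately. Each character is ramified, outside $R$, above exactly one place of $K'$, and within one kind these places are distinct. The claim follows.

Since $\Omega'$ is unramified outside $R$, the characters remain linearly independent on $\Gal_{\Omega'}$. By Chebotarev's theorem, the places that match no $\fQ_j$ have relative density $(1-\ell^{-2(|F|-1)})^m$ in $\mathcal Q$. For large $m$, infinitely many $\fQ\in\mathcal Q_0$ therefore match some $\fQ_j$. For such a pair, $\chi=\chi_\fQ+\chi_{\fQ_j}$ satisfies (a) and (b).
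\end{proof}

\subsection{The lifting step}
Let $\bG'\subset\GL_{n,\Q_\ell}$ be a split connected semisimple group with an action of $F$. Suppose that the $\Z_\ell$-span $\mathfrak L$ of a Chevalley basis of its Lie algebra is $F$-stable and contained in $M_n(\Z_\ell)$. For $m\ge1$ put $U_m=\exp(\ell^m\mathfrak L)$. Then $U_1$ is a uniform pro-$\ell$ group with Frattini subgroup $U_2$, and it acts trivially on
\[
U_m/U_{m+1}\simeq M:=\mathfrak L/\ell\mathfrak L
\]
\cite[Chaps. 4 and 9]{DDMS99}. Put $\mathcal G=U_1\rtimes F$, and fix a decomposition group at each place of $K$.

\begin{prop}\label{lift}
Let $r:\Gal_K\to\mathcal G/U_m$ lift the projection to $F$ and be unramified outside a finite set $R$. For each $v\in R$, let $r_v:\Gal_{K_v}\to\mathcal G$ lift $r|_{\Gal_{K_v}}$. Then $r$ has a lift $r':\Gal_K\to\mathcal G/U_{m+1}$ such that the following assertions hold.
\begin{enumerate}[(a)]
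\item For $v\in R$, the restriction $r'|_{\Gal_{K_v}}$ is the reduction of a $U_m$-conjugate of $r_v$.
\item Outside $R$, the lift $r'$ is ramified at no more than $2\dim\bG'$ places. Their norms can be taken arbitrarily large, and at each of them $r'$ lifts locally to $\mathcal G$.
\end{enumerate}
\end{prop}

\begin{proof}
The obstruction to lifting $r$ lies in $H^2(K,M)$ and vanishes locally everywhere. Restriction to $K''$ is injective, as $\ell\nmid[K'':K]$. Over $K''$ the module $M$ is a sum of copies of $\mu_\ell$. So the obstruction vanishes by the Hasse principle for the Brauer group.

Choose any lift $r^{(0)}$. Add its ramified places to $R$, with unramified local lifts $r_v$ at the added places. Any lift satisfying (a) will then be unramified there. For $v\in R$, let $z_v\in H^1(K_v,M)$ be the difference between $r_v\bmod U_{m+1}$ and $r^{(0)}$.

The lattice $\mathfrak L$ has a basis $A_1,\dots,A_d$ for which there are $H_j\in\mathfrak L$ with $[H_j,A_j]=A_j$. Indeed, take the root vectors $e_\alpha$ and, for simple $\alpha$, their conjugates $\exp(\mathrm{ad}\,e_{-\alpha})e_\alpha=e_\alpha-h_\alpha-e_{-\alpha}$, and use $[h_\alpha/2,e_\alpha]=e_\alpha$. Let $\theta_j:\F_\ell[F]\to M$ be the equivariant map with $\theta_j(1)=A_j$. The sum of the $\theta_j$ is a split surjection, as $\ell\nmid|F|$. So we can write
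\[
z_v=\sum_j\theta_j(z_{v,j}),\qquad z_{v,j}\in H^1(K_v,\F_\ell[F]).
\]
By Shapiro's lemma, $z_{v,j}$ is a family of local characters at the places of $K'$ above $v$, and $H^1(K,\F_\ell[F])=\Hom(\Gal_{K'},\F_\ell)$.

We define lifts $r^{(1)},\dots,r^{(d)}$ in turn. Let $\Omega$ be obtained by adjoining $\mu_{\ell^{m+1}}$ to the field cut out by $r^{(j-1)}$. Over $K'$ it is the compositum of an $\ell$-extension and an abelian extension, so Lemma \ref{cft} applies. It gives a character $\chi$ with components $z_{v,j}$ above $R$ and trivial components above all earlier auxiliary places. Let $r^{(j)}$ be the twist of $r^{(j-1)}$ by a cocycle representing $\theta_j(\chi)$. Then $r'=r^{(d)}$ satisfies (a).

Let $v$ be one of the two auxiliary places of step $j$. Its norm $q$ is $1$ modulo $\ell^{m+1}$. The restriction of $r'$ to $\Gal_{K_v}$ is the homomorphism $\chi_w\cdot fA_j$ into $M$, for some $f\in F$ and some ramified character $\chi_w$. The maximal pro-$\ell$ quotient of $\Gal_{K_v}$ has generators $\sigma,\tau$ and the single relation $\sigma\tau\sigma^{-1}=\tau^q$. We can choose them with $\chi_w(\tau)=1$ and $\chi_w(\sigma)=0$. Then
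\[
\tau\mapsto\exp(\ell^mfA_j),\qquad\sigma\mapsto\exp(\log(q)\,fH_j)\in U_{m+1}
\]
respects the relation and lifts $r'|_{\Gal_{K_v}}$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

We build each representation from two parts. One comes from Hecke characters and is common to all $i$. The other takes values in a congruence subgroup of $\bG_i^{\der}$ and is constructed with Proposition \ref{lift}.

\subsection{A common potentially abelian group}
Define $\bT_i^+\subset\bG_i$ as in subsection \ref{cosets}, with $\bN=\bG_i^{\der}$. By \cite[Lemme 5.11]{BS64}, the fibre product of the $\bT_i^+$ over $\bP$ has a finite subgroup $F$ meeting every component.

The connected centre $\bZ_i$ of $\bG_i^\circ$ lies in $\bT_i^+$, and $\bZ_i\to\bP^\circ$ is an $F$-equivariant isogeny. If $N$ kills all the kernels, then the $N$-th power map of $\bP^\circ$ lifts to equivariant maps $\bP^\circ\to\bZ_i$. Let $\bZ$ be the torus of maps $F\to\bP^\circ$, with $F$ acting by left translation. It maps equivariantly onto $\bP^\circ$ by $z\mapsto\prod_ffz(f)f^{-1}$. Altogether we obtain homomorphisms
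\[
\eta_i:\bZ\rtimes F\to\bT_i^+
\]
whose composites to $\bP$ are surjective and independent of $i$. The torus $\eta_i(\bZ)$ commutes with $\bG_i^{\der}$. The group $\bZ\rtimes F$ is the wreath product $\Gm^s\wr F$, where $s=\dim\bP$.

\subsection{Refined characteristic polynomials}
Fix $f\in F$. The fixed group $\bZ^f$ is a torus. Let $V_{i,\chi}\subset\overline\Q^n$ be its weight spaces under $\eta_i$. For $h\in\bG_i^{\der}\eta_i(f)$ put
\[
c_{i,f}(h)=\bigl(\ch(h\mid V_{i,\chi})\bigr)_\chi .
\]

\begin{lem}\label{refined}
The following assertions hold.
\begin{enumerate}[(i)]
\item The image $Y_f$ of $c_{i,f}$ is independent of $i$. It has a dense open subset $Y_f^\circ$ to which Lemma \ref{approx} applies.
\item For $z\in\bZ$, the polynomial $\ch(\eta_i(z)h)$ depends only on $z$ and $c_{i,f}(h)$, by a rule independent of $i$. This holds for points over any extension of $\overline\Q$.
\end{enumerate}
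\end{lem}

\begin{proof}
(i). Diagonalize $\eta_i(\bZ^f)$, $\eta_i(f)$ and $\bS_{\eta_i(f)}$ together. This gives a homomorphism $a_i:\bZ^f\to\Gm^n$, and it turns $\eta_i(f)\bS_{\eta_i(f)}$ into a coset $D_i\subset\Gm^n$. Apply fibrewise isospectrality and Lemma \ref{coset}(ii) to the elements $\eta_i(zf)$. For each $z\in\bZ^f$, some permutation carries $a_i(z)D_i$ to $a_1(z)D_1$. A given permutation works on a closed set of $z$, and $\bZ^f$ is irreducible. So one permutation works for all $z$. After reordering the coordinates, all $D_i$ are equal to one coset $D$ of a torus $\bS$, and $a_i/a_1$ takes values in $\bS$.

The group $\bG_i^{\der}$ has determinant one on each $V_{i,\chi}$. Hence, for every cocharacter $\nu$ of $\bZ^f$, the vector $a_i\circ\nu\in\Z^n$ is orthogonal to $X_*(\bS)$ for the standard inner product. The difference $a_i\circ\nu-a_1\circ\nu$ lies in $X_*(\bS)$, so it is zero. Thus $a_i=a_1$.

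By Lemma \ref{coset}(i), $Y_f$ is therefore the image of $D$ in $\Gm^n/\prod_\chi\mathfrak S_{\dim V_{1,\chi}}$, for every $i$. Let $\Gamma$ be the group of automorphisms of $D$ induced by its stabilizer in this product of symmetric groups. The general fibre of $D\to Y_f$ is a free $\Gamma$-orbit. So the map is a $\Gamma$-torsor over a dense open subset $Y_f^\circ$.

(ii). As in \eqref{decomp}, write $z=z'u^{-1}(fuf^{-1})$ with $z'\in\bZ^f$ and $u\in\bZ$. Then $\eta_i(z)h=\eta_i(u)^{-1}\eta_i(z')h\,\eta_i(u)$, and $\eta_i(z')h$ acts on $V_{i,\chi}$ as $\chi(z')h$.
\end{proof}

\subsection{The fields and the Hecke characters}
Embed $F$ in a symmetric group $\mathfrak S$ with index at least $s$. Let $K'$ be the compositum of a totally real $\mathfrak S$-extension of $\Q$ and an imaginary quadratic field, and put $K=K'^F$.

Choose a number field $E_0\supset K'$ over which all the data above are defined and the $\bG_i^{\der}$ are split. Choose distinct primes $\ell_i$ that split completely in $E_0$, and embeddings $E_0\to k_i=\Q_{\ell_i}$. If the $\ell_i$ are large, the hypotheses of section \ref{lifting} hold for $\ell_i$ and $\bG_i^{\der}$. Write $U_{i,m}$ and $\mathcal G_i$ for the resulting groups. By Lemma \ref{approx} there is a marked extension $E$ of $E_0$ such that
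\begin{equation}\label{dense}
Y_f^\circ(E)\text{ is dense in }\prod_iY_f^\circ(k_i)\qquad\text{for all }f\in F.
\end{equation}
The embeddings $E\to k_i$ define the places $\lambda_i$.

The characters $\psi_{K'}\circ g$ obtained from \eqref{hecke}, for $g\in\mathfrak S$, have linearly independent infinity types. Choose $s$ of them in distinct $F$-orbits and induce their $\lambda_i$-adic realizations to $K$. The sum of these monomial representations is a homomorphism
\[
\psi_i:\Gal_K\to\bZ(k_i)\rtimes F
\]
with Zariski dense image.

Let $v$ be unramified in $K'$ and prime to all $\ell_i$, and let $f$ be the image of $\Frob_v$ in $F$. The $\bZ(k_i)$-conjugacy class of $\psi_i(\Frob_v)$ is determined by the products of its entries along the cycles of $f$. These products are values of the Hecke characters at places above $v$. Hence there is $z_v\in\bZ(E)$, independent of $i$, such that
\begin{equation}\label{zv}
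\psi_i(\Frob_v)\text{ is $\bZ(k_i)$-conjugate to }(z_v,f).
\end{equation}

\subsection{Completion of the proof}
For each $m\ge1$ we construct a finite set $R_m\subset\Sigma_K$, homomorphisms $r_{i,m}:\Gal_K\to\mathcal G_i/U_{i,m}$ unramified outside $R_m$, and local lifts $r_{i,v}$ of $r_{i,m}$ to $\mathcal G_i$ for $v\in R_m$.

Let $r_{i,1}$ be the projection to $F$. Put into $R_1$ the places ramified in $K'$ and those above the $\ell_i$, with the local lifts that take values in $F$. Add finitely many places split in $K'$, with unramified local lifts whose Frobenius elements generate $U_{i,1}$ topologically.

Given the data at level $m$, let $v$ be a place of least norm outside $R_m$, and let $f\in F$ be its Frobenius. The lifts $(u,f)\in\mathcal G_i$ of $r_{i,m}(\Frob_v)$ give a nonempty open set of elements $u\eta_i(f)$ in $\bG_i^{\der}(k_i)\eta_i(f)$. The map $c_{i,f}$ is generically smooth, so the image of this set contains a nonempty open subset of $Y_f^\circ(k_i)$. By \eqref{dense} we can choose lifts $(u_i,f)$ and a point $y_v\in Y_f(E)$ such that
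\begin{equation}\label{yv}
c_{i,f}(u_i\eta_i(f))=y_v\qquad\text{for all }i .
\end{equation}
Let $r_{i,v}$ be the unramified lift sending $\Frob_v$ to $(u_i,f)$.

Now apply Proposition \ref{lift} to each $r_{i,m}$, with $R=R_m\cup\{v\}$, to obtain $r_{i,m+1}$. Replace the local lifts by the $U_{i,m}$-conjugates given by (a). Let $R_{m+1}$ consist of $R$ and the new ramified places for all $i$. At each new place, every $r_{i,m+1}$ has a local lift, either by (b) or because it is unramified. This completes the induction.

Every place lies in some $R_m$. The limit $r_i:\Gal_K\to\mathcal G_i$ restricts at each place to a $U_{i,1}$-conjugate of the local lift first chosen there, because the conjugating elements converge. In particular $r_i(\Gal_{K'})$ maps onto $U_{i,1}/U_{i,2}$, so it equals $U_{i,1}$. Define
\[
\rho_{\lambda_i}:\Gal_K\xrightarrow{(r_i,\psi_i)}(U_{i,1}\times\bZ(k_i))\rtimes F\longrightarrow\bG_i(k_i),\qquad(u,z,f)\mapsto u\,\eta_i(zf).
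\]
The Zariski closure of the image of $\Gal_{K'}$ in $\bG_i^{\der}\times\bZ$ maps onto both factors. One factor is perfect and the other is abelian, so the closure is the whole product. This proves (i), and it shows that $\rho_{\lambda_i}$ is semisimple. At the places above $\ell_i$, the representation is conjugate to $\eta_i\circ\psi_i$, which proves (iii).

Let $S$ consist of $R_1$ and all the new ramified places. Each step adds at most $2\sum_i\dim\bG_i^{\der}$ places to $S$, with norms as large as we like. So we can arrange that $S$ has density zero and satisfies the bound in (ii).

For $v\notin S$, all $\rho_{\lambda_i}$ are unramified at $v$. Choose $h\in\bG_1^{\der}(\overline\Q)\eta_1(f)$ above $y_v$, and put $P_v=\ch(\eta_1(z_v)h)$. By Lemma \ref{refined}(ii) this does not depend on $h$. Since $z_v$ and $y_v$ are $E$-rational, $P_v\in E[X]$. The same lemma, with \eqref{zv} and \eqref{yv}, gives $\ch(\rho_{\lambda_i}(\Frob_v))=P_v$ for all $i$. \qed

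\begin{remark}
For $\mathrm{Sp}_4$ and $\SL_2\times\SL_2$ one can take $F$ and $\bZ$ trivial, and $Y_1$ is the affine plane. The proof then works with $K'=K=E=\Q$ and any two distinct odd primes.
\end{remark}

\section{Proof of Theorem \ref{descent}}\label{proof3}

Let $\{\rho_\lambda\}$ be a compatible system, and let $\pi$ be the common component group, a quotient of $\Gal_K$. Write $V$ for the tautological representation of $\bG_\lambda\times\overline E_\lambda$. Its isomorphism class is stable under $\Gal(\overline E_\lambda/E_\lambda)$. The multiplicities $m_1,\dots,m_b$ of the weights of $\bG_\lambda^\circ$ on $V$ are independent of $\lambda$ \cite{Se81}. We enlarge $S$ so that it contains the places above the residue characteristic of one element of $\Pi_E$.

\subsection{Regular places}
For $g\in\pi$, let $n_g$ be the largest number of distinct eigenvalues of an element in the component $g$. By Chebotarev's theorem, it is the largest number of distinct roots that $P_v$ has for infinitely many $v$ with Frobenius conjugate to $g$. So it does not depend on $\lambda$. Call $v\notin S$ \emph{regular of class $g$} if its Frobenius in $\pi$ is conjugate to $g$ and $P_v$ has $n_g$ distinct roots. Let $L_v$ denote the splitting field of $P_v$ over $E$.

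Let $v$ be regular of class $1$. The roots of $P_v$ have multiplicities $m_1,\dots,m_b$. For $\lambda\nmid p_v$, the semisimple part $t$ of $\rho_\lambda(\Frob_v)$ lies in a maximal $E_\lambda$-torus of $\bG_\lambda^\circ$, and it separates the weights of this torus on $V$. A Galois automorphism that fixes the eigenvalues of $t$ therefore fixes every weight. So $\bG_\lambda^\circ$ splits over $L_vE_\lambda$. This use of regular Frobenius elements is that of \cite{LP92} and \cite[\S3.2]{BH26}.

Fix one such place $v_0$. Open subgroups of $\Gal_K$ have images whose Zariski closures contain $\bG_\lambda^\circ$. By Chebotarev's theorem we can therefore choose a second regular place $v_1$ of class $1$ such that $p_{v_1}\ne p_{v_0}$ and $p_{v_1}$ splits completely in $L_{v_0}$. Then
\begin{equation}\label{split}
\bG_\lambda^\circ\text{ is split over }E_\lambda\text{ if }\lambda\mid p_{v_1},\qquad\text{and over }L_{v_1}E_\lambda\text{ for all }\lambda .
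\end{equation}
For each $g\ne1$ choose a regular place $v_g$ of class $g$. Let $N$ be the product of $|\pi|$, the primes $p_{v_g}$, and the discriminants of the fields $L_{v_g}$, for all $g\in\pi$.

\subsection{Schur indices}
Let $k/E_\lambda$ be finite and put $\bG=\bG_\lambda\times k$. Let $V'$ be an irreducible $k$-representation of $\bG$ that has a geometric constituent in common with $V$. Let $e$ be the degree over $k$ of the centre of the division algebra $\Delta=\End_\bG(V')$, and let $d$ be the index of $\Delta$. Then
\[
V'\otimes\overline k=(V_1\oplus\dots\oplus V_e)^{\oplus d},
\]
where the $V_j$ form a Galois orbit of irreducible representations. They all occur in $V$ with the same multiplicity. So $V$ is defined over $k$ if $d=1$ for every $V'$.

If $k''/k$ has degree divisible by $de$, then every compositum of $k''$ with the centre of $\Delta$ has degree divisible by $d$ over that centre. By local class field theory it splits $\Delta$. Hence $V_1\oplus\dots\oplus V_e$ is defined over $k''$.

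\begin{prop}\label{schur}
Suppose that $V'|_{\bG^\circ}$ contains an absolutely irreducible $k$-representation $W$. Let $a$ be the multiplicity of $W\otimes\overline k$ in $V_1\oplus\dots\oplus V_e$.
\begin{enumerate}[(i)]
\item The integer $de$ divides $a$.
\item If $\ell\nmid N$, then $d=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $U=\Hom_{\bG^\circ}(W,V')$ has dimension $da$ over $k$. It is a vector space over $\Delta$, and $\dim_k\Delta=d^2e$. This proves (i).

For (ii) we use Clifford theory \cite{Cl37}. Let $\pi_W\subset\pi$ be the stabilizer of the class of $W$. For $g\in\pi_W$, let $\gamma_g\in\bG(k)$ be a Frobenius element at $v_g$ lying in the component $g$. It acts on the isotypic component $W\otimes U\subset V'$ as $A_g\otimes B_g$, with $A_g\in\GL(W)$ and $B_g\in\GL(U)$. The map $g\mapsto B_g$ is a projective representation of $\pi_W$ over $k$, and $\Delta$ embeds in its commutant. It is irreducible, since a stable subspace $U'$ generates a subrepresentation of $V'$ with isotypic component $W\otimes U'$.

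We claim that every eigenvalue $\beta$ of $B_g$ lies in $kL_{v_g}$. Let $\sigma\in\Gal(\overline k/kL_{v_g})$, so that $\sigma\beta$ is also an eigenvalue. For $h\in\bG^\circ$ put $Q_\beta(h)=\ch(\beta A_gh\mid W)$. An eigenvector $u$ for $\beta$ gives an irreducible representation $W\otimes u$ of $\langle\gamma_g\rangle\bG^\circ$, which occurs in $V$. So both $Q_\beta(h)$ and $Q_{\sigma\beta}(h)$ divide $\ch(\gamma_gh\mid V)$. The roots of $Q_\beta(1)$ lie in $L_{v_g}$, whence
\[
Q_{\sigma\beta}(1)=\sigma(Q_\beta(1))=Q_\beta(1).
\]
Since $v_g$ is regular, Lemma \ref{rigid} gives $Q_{\sigma\beta}=Q_\beta$. In particular $(\sigma\beta-\beta)\tr(A_gh)=0$ for all $h$. The elements of $\bG^\circ$ span $\End(W\otimes\overline k)$, so $\sigma\beta=\beta$. This proves the claim.

The extension $kL_{v_g}/k$ is unramified, and a power of $B_g$ is scalar. So we can multiply $B_g$ by an element of $k^\times$ to make its determinant a unit. The cocycle of the projective representation then takes values in $\mathcal O_k^\times$. As $\ell\nmid|\pi|$, the twisted group algebra $\Lambda$ of $\pi_W$ over $\mathcal O_k$ is separable. It is thus an Azumaya algebra over a finite \'etale $\mathcal O_k$-algebra. Such rings have trivial Brauer group, so $\Lambda\otimes k$ is a product of matrix algebras over fields. The commutant of its simple module $U$ is a field, and hence $d=1$.
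\end{proof}

\begin{remark}
Some control of the cocycle is needed in this argument. For a nonsquare $c\in k$, the field $k(\sqrt c)$ is an irreducible projective $k$-representation of $\Z/2$ that is not absolutely irreducible. So the hypothesis of \cite[Proposition 3.6(iv)]{BH26} is not obtained just by enlarging $E$. The regular places in the non-identity components supply this control.
\end{remark}

\subsection{Assembling the pieces}
We use the following consequence of Krasner's lemma and weak approximation. Given extensions of one degree $m$ of finitely many completions of a number field, there is a global extension of degree $m$ with these completions.

\emph{Proof of (i).} Put $L=L_{v_1}$ and $m=\max_jm_j$. By \eqref{split}, $\bG_\lambda^\circ$ is split over $L$. So Proposition \ref{schur} applies to every $V'$ over every completion of $L$, with $a\le m$. Choose $E'/L$ of degree $m!$, with local degree $m!$ at all places dividing $N$. Then $V$ is defined over $E'$: use Proposition \ref{schur}(i) at the places dividing $N$, and (ii) at the others.

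The group $\Gal(L/E)$ permutes the distinct roots of $P_{v_1}$ faithfully and preserves their multiplicities. Hence $(\prod_j\mathfrak S_{m_j})\rtimes\Gal(L/E)$ embeds in $\mathfrak S_n$. So $[E':E]=m!\,[L:E]$ divides $n!$.

\emph{Proof of (ii).} By Clifford theory, $V|_{\bG_\lambda^\circ}=(\bigoplus_jW_j)^{\oplus a}$ with distinct irreducible $W_j$. A weight that is maximal for the dominance order occurs exactly once in $\bigoplus_jW_j$. So $a=\min_jm_j$, independently of $\lambda$. Let $x$ be a root of $P_{v_1}$ of multiplicity $a$. Then $[E(x):E]\le n/a$.

Let $k$ be a completion of $E(x)$ above $\lambda$. We claim that some $W_j$ is defined over $k$. For $\lambda\mid p_{v_1}$ this follows from \eqref{split}. Otherwise, the semisimple part $t$ of $\rho_\lambda(\Frob_{v_1})$ has the eigenvalue $x$ on exactly one $W_j$, and there it is simple. The class of this $W_j$ is Galois stable over $k$. The central simple $k$-algebra spanned by $\bG_\lambda^\circ(k)$ in $\End(W_j)$ contains an idempotent of rank one, namely a polynomial in $t$. So it is split, which proves the claim.

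Proposition \ref{schur} now applies with $e=1$. It suffices to take $E'/E(x)$ of degree $a$, with local degree $a$ at all places dividing $N$.

\emph{Proof of (iii).} Apply Theorem \ref{main1}(iii) to $W=\End(\Q^n)$. It gives a set $I$ of at most $n^2$ irreducible characters of $\pi$ that contains the constituents of $\End_{\bG_\lambda^\circ}(V)$ for every $\lambda$. Choose $J\subset\pi$, with $1\in J$ and $|J|=|I|$, on which these characters are linearly independent. Let $L'$ be the compositum of the $L_{v_g}$ for $g\in J$. Its degree over $E$ divides $(n!)^{n^2}$, and $\bG_\lambda^\circ$ is split over $L'$.

Let $k$ be a completion of $L'$ at a place not dividing $N$. Let $V_1$ be an irreducible factor of $V$, and let $\sigma\in\Gal(\overline k/k)$. For $g\in J$, the factors $V_1$ and ${}^\sigma V_1$ have the same characteristic polynomial at $\Frob_{v_g}$. By Lemma \ref{rigid} they have the same character on the whole component $g$. Averaging over $\bG_\lambda^\circ$ with the Reynolds operator, we see that $g$ has the same trace on
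\[
\Hom_{\bG_\lambda^\circ}(V_1,V_1)\qquad\text{and}\qquad\Hom_{\bG_\lambda^\circ}(V_1,{}^\sigma V_1).
\]
By the choice of $J$, these representations of $\pi$ are isomorphic. The first has a nonzero invariant vector, so ${}^\sigma V_1\simeq V_1$. By Proposition \ref{schur}(ii), $V_1$ is defined over $k$.

Now let $k$ be a completion at a place dividing $N$. Suppose that $V$ has $r_j$ distinct irreducible factors of dimension $j$. Their classes become Galois stable over an extension of degree dividing $\prod_jr_j!$. The factors are then defined over any further extension of degree $\prod_jj^{r_j}$. The number $\prod_jr_j!\,j^{r_j}$ is the order of a centralizer in a symmetric group on at most $n$ letters, so it divides $n!$. Thus $k$ has an extension of degree $n!$ over which all the factors are defined. Take $E'/L'$ of degree $n!$ with these completions.

\subsection{Optimality}
For (i), let $E$ be imaginary quadratic. Let $M$ be the compositum of $E$ with a totally real field of degree $n$ whose Galois closure has group $\mathfrak S_n$. The character $\psi_M$ of \eqref{hecke} gives an $n$-dimensional compatible system
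\[
\rho_\lambda:\Gal_M\to(M\otimes_EE_\lambda)^\times .
\]
The $n$ conjugates of $\psi_M$ over $E$ have linearly independent infinity types, so $\bG_\lambda=(\mathrm{Res}_{M/E}\Gm)\times E_\lambda$. If this torus splits at all places of $E'$, then $E'$ contains the Galois closure of $M/E$, which has degree $n!$.

For (ii) we use the classical cyclotomic example of a large Schur index. Let $p\equiv1\pmod n$ be prime. Put $L=\Q(\zeta_{p-1},\zeta_p)$, and let $E$ be the subfield containing $\zeta_{p-1}$ with $[L:E]=n$. Let $\Delta$ be the cyclic algebra generated over $L$ by an element $u$ that induces a generator of $\Gal(L/E)$ and satisfies $u^n=\zeta_{p-1}$. It is spanned by the finite group $\langle\zeta_p,u\rangle$. This group is a Galois group over some number field $K$, so we obtain an irreducible $n$-dimensional $E$-rational compatible system.

At $\lambda\mid p$, the extension $L/E$ is totally and tamely ramified, with residue field $\F_p$. So $\zeta_{p-1}$ has order $n$ modulo local norms, and $\Delta\otimes E_\lambda$ is a division algebra. Hence $\rho_\lambda$ is defined over $E'_{\lambda'}$ only if $n$ divides $[E'_{\lambda'}:E_\lambda]$. \qed

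\end{document}
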